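\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Orb}{{\rm Orb}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{A Short Proof that Structurally Stable Homoclinic Classes Are Hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a structurally stable homoclinic class of a
$C^1$ diffeomorphism is hyperbolic. X.~Wen proved this in codimension
one and far from homoclinic tangencies, and X.~Wang deduced the general
case from his theorem on weak periodic orbits. We use neither result.
Our starting point is that, at a generic diffeomorphism, the conjugacies
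can be chosen close to the identity. An orbit created in the class by
one perturbation can then be carried back to the unperturbed class
before the next perturbation is made.
\end{abstract}

\section{Introduction}

Ma\~n\'e \cite{Man2} proved that $C^1$ structural stability forces the
recurrent part of a diffeomorphism to be hyperbolic. This paper concerns
the same implication for a single homoclinic class. The added difficulty
is that the class need not be locally maximal, so that a periodic orbit
created near it may fail to belong to it.

Let $M$ be a closed Riemannian manifold, and give ${\rm Diff}(M)$ the
$C^1$ topology. For a hyperbolic periodic point $q$, we write $\pi(q)$
for its period, $W^s(q)$ and $W^u(q)$ for the invariant manifolds of its
\emph{orbit}, and $\Ind(q)=\dim W^s(q)$. Two such points are
\emph{homoclinically related}, $q\sim p$, when the unstable manifold of
each has a transverse intersection with the stable manifold of the
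other. The \emph{homoclinic class} $H(p,f)$ is the closure of
$\{q:q\sim p\}$. It is transitive, and the transverse intersections of
$W^s(p)$ with $W^u(p)$ form a dense subset of it. For $g$ near $f$, the
continuation of $p$ is denoted by $p_g$.

\begin{Definition}
The class $H(p,f)$ is {\rm structurally stable} if $g|_{H(p_g,g)}$ is
topologically conjugate to $f|_{H(p,f)}$ for all $g$ in some
neighborhood of $f$.
\end{Definition}

The conjugacy is not required to be close to the identity, or to respect
continuations. A compact invariant set is \emph{hyperbolic} if its
tangent bundle is the sum of two invariant subbundles, one uniformly
contracted and one uniformly expanded.

\begin{Theorem}\label{main}
Let $p$ be a hyperbolic periodic point of $f\in{\rm Diff}(M)$. If
$H(p,f)$ is structurally stable, then it is hyperbolic.
\end{Theorem}

Wen \cite{Wen} showed that such a class has a dominated splitting of
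index $\Ind(p)$, with uniform contraction and expansion at the period
along the orbits related to $p$. He proved hyperbolicity when $\Ind(p)$
is $1$ or $\dim M-1$, using \cite{WW,BGY}, and when $f$ is far from
tangencies, using \cite{CSY}. Theorem~\ref{main} contains all three
results. It is due to Wang \cite{Wang}, who derived it from his theorem
that a generic non-hyperbolic homoclinic class contains weak periodic
orbits. The proof of that theorem superposes several perturbations, each
of which must preserve the connections made before it. This requires two
asymptotic connecting lemmas and a reworking of the connecting lemma for
pseudo-orbits.

Only the proof given here is new. A category argument provides
conjugacies close to the identity (Lemma~\ref{baire}). With them we
return to $f$ after making a connection, so the ordinary connecting
lemma, applied in one tube, is all we need to make the next. This
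replaces the hyperbolicity theorems of \cite{WW,BGY,CSY,Wang}. It does
not reprove Wang's generic theorem, which assumes no stability. Apart
from classical hyperbolic theory, we quote only the general tools stated
in Propositions \ref{generic}--\ref{star}.

Several ideas are borrowed. The plan is that of \cite{Wen}: periodic
orbits first (Section~2), then generic diffeomorphisms (Section~3), then
the given one (Section~4). Proposition~\ref{noweak} follows Wen's idea of
counting periodic points after a bifurcation that he attributes to
Sambarino and Vieitez; Lemma~\ref{index} reduces the count to one index.
Lemma~\ref{shadow} is a version of the shadowing lemma of Liao and Gan
\cite{Gan}, proved by their method of weights, and Lemma~\ref{select} is
a version of Liao's selecting lemma \cite{LW}. From \cite{Wang} we take
the ideas of tying a weak set to the class through a persistent Pliss
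point, and of tuning an exponent by the time spent near $p$.

\section{Periodic points of the class}

We may assume that $p$ is a saddle. Fix an open set $\cU$, containing
the given diffeomorphism, on which $p_g$ is defined and all the classes
$H_g=H(p_g,g)$ are conjugate. From now on $f$ may be any element of
$\cU$, and we write $p$ for its continuation when the map is clear. The
hypotheses are unchanged by reversing time.

\begin{Proposition}\label{generic}
There is a residual set $\cR_0\subset{\rm Diff}(M)$ whose elements have
the following properties.
\begin{enumerate}
\item All periodic orbits are hyperbolic, and their stable and unstable
manifolds are transverse {\rm(Kupka--Smale)}.
\item Each homoclinic class is a chain recurrence class {\rm\cite{BC}}.
In particular it contains every point whose $\alpha$- and
$\omega$-limit sets it contains.
\item If periodic points $q,r$ lie in one homoclinic class and
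$\Ind(q)\le\Ind(r)$, then $W^u(q)$ meets $W^s(r)$ transversely
{\rm\cite{GW}}.
\end{enumerate}
\end{Proposition}

\begin{Proposition}[Connecting lemma {\cite{Hay}, \cite[Theorem 5]{Cro}}]
\label{connect}
Given a neighborhood $\cV$ of $f$, there is $N$ such that each
non-periodic point has arbitrarily small neighborhoods $B\subset\hat B$
with the following property. Call $\hat B\cup\dots\cup f^N(\hat B)$ the
{\rm tube}. If $x,x'$ are outside the tube and $f^k(x),f^{-l}(x')\in B$
with $k,l\ge1$, then some $g\in\cV$, equal to $f$ outside the tube, has
an orbit segment from $x$ to $x'$. This segment lies in the union of the
tube, $\{x,\dots,f^k(x)\}$ and $\{f^{-l}(x'),\dots,x'\}$.
\end{Proposition}

\begin{Proposition}[\cite{Fr,Gou}]\label{franks}
Given a neighborhood $\cV$ of $f$, there is $\eta>0$ with the following
property. Let $q_i=f^i(q)$ be a periodic orbit, and let the linear maps
$A_i:T_{q_i}M\to T_{q_{i+1}}M$ be $\eta$-close to $D_{q_i}f$. Then some
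$g\in\cV$, equal to $f$ outside an arbitrarily small neighborhood of the
orbit, is given by $A_i$ in exponential charts near $q_i$.

If moreover $q\sim p$, $q\notin\Orb(p)$, and $(A_i)$ is joined to
$(D_{q_i}f)$ by a path of such families with hyperbolic products, then
some $g\in\cV$ agrees with $f$ on both orbits and satisfies
$D_{q_i}g=A_i$ and $q\sim p$.
\end{Proposition}

\begin{Proposition}[{\cite{Liao}, \cite[Lemma II.3]{Man}}]\label{star}
Let $\Lambda$ be a union of periodic orbits of $f$. Suppose that, for
some $\eta>0$, every family of linear maps $\eta$-close to $Df$ along
one of these orbits has a hyperbolic product. Then there are $m,C\ge1$
and $0<\lambda<1$ such that, for $q\in\Lambda$ and $k=[\pi(q)/m]$,
\begin{gather*}
\|Df^m|_{E^s(q)}\|\,\|Df^{-m}|_{E^u(f^mq)}\|\le\lambda,\\
\prod_{i=0}^{k-1}\|Df^m|_{E^s(f^{im}q)}\|\le C\lambda^k,\qquad
\prod_{i=0}^{k-1}\|Df^{-m}|_{E^u(f^{-im}q)}\|\le C\lambda^k.
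\end{gather*}
\end{Proposition}

We call $g$ a \emph{$\delta$-copy} of $f$ if $g\in\cU\cap\cR_0$ and some
conjugacy $H_f\to H_g$ moves every point by less than $\delta$.

\begin{Lemma}\label{baire}
There is a set $\cR\subset\cU\cap\cR_0$, residual in $\cU$, such that
for all $f\in\cR$ and $\delta>0$ the $\delta$-copies of $f$ are dense in
a neighborhood of $f$.
\end{Lemma}

\begin{proof}
Fix $f_0\in\cU$ and choose a conjugacy $h_g:H_{f_0}\to H_g$ for each
$g\in\cU$. The metric space $C^0(H_{f_0},M)$ has a countable base
$(B_k)$. Put $\mathcal A_k=\{g\in\cU\cap\cR_0:h_g\in B_k\}$, and obtain
$\cR$ by removing from $\cU\cap\cR_0$ the nowhere dense sets
$\partial\overline{\mathcal A_k}$. Given $f\in\cR$, choose $B_k\ni h_f$
of diameter less than $\delta$. Then $f$ is interior to
$\overline{\mathcal A_k}$, and $h_g\circ h_f^{-1}$ makes each
$g\in\mathcal A_k$ a $\delta$-copy of $f$.
\end{proof}

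\begin{Lemma}\label{index}
If $f\in\cR$, every periodic point of $H_f$ is homoclinically related
to $p$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{generic} and time reversal, it suffices to exclude a
periodic point $r\in H_f$ with $\Ind(r)>\Ind(p)$. For such a point,
$W^u(p)$ meets $W^s(r)$ transversely. Take $\delta$ so small that a half
orbit of $f$ staying within $2\delta$ of $\Orb(p)$, or of $\Orb(r)$,
converges to that orbit.

Homoclinic orbits of $p$ pass arbitrarily near $r$, so they accumulate
on a point of $W^u(r)\setminus\Orb(r)$. The connecting lemma gives $g$,
equal to $f$ near both periodic orbits, with a point
$z\in W^u(r)\cap W^s(p)$. We take $g$ interior to the neighborhood of
Lemma~\ref{baire}, and so close to $f$ that the transverse intersection
survives. By the $\lambda$-lemma, $W^u(p)$ accumulates on $z$.

The connecting lemma at $z$, followed by a small perturbation, now gives
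$g_n\to g$ with transverse homoclinic points $z_n\to z$ of $p$. These
persist, so we may assume that $g_n$ is a $\delta$-copy of $f$, with
conjugacy $h_n$. The $f$-orbit of a limit point of $h_n^{-1}(z_n)$ stays
within $\delta$ of the $g$-orbit of $z$. Hence $W^u(r)$ meets $W^s(p)$
for $f$ itself. Their dimensions add up to less than $\dim M$, contrary
to the Kupka--Smale property.
\end{proof}

The number $P_n$ of fixed points of $g^n$ in $H_g$ does not depend on
$g\in\cU$. It is finite, as one sees by taking $g\in\cR$.

\begin{Proposition}\label{noweak}
For each $f\in\cU$ there is $\chi>0$ such that, for $g$ near $f$, no
periodic point $q\sim p_g$ has a Lyapunov exponent in $[-\chi,\chi]$.
\end{Proposition}

\begin{proof}
Otherwise, up to reversing time, there are $g$ arbitrarily near $f$ and
$q\sim p$, $q\notin\Orb(p)$, whose largest negative exponent
$\log\lambda$ is arbitrarily near $0$. Put $\pi=\pi(q)$. We shall find
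$n$ and $g'\in\cU$ such that $H_{g'}$ contains more than $P_n$ fixed
points of $g'^{\,n}$.

\smallskip\noindent\emph{Step 1: the choice of $q$.}
We arrange the following two open conditions, changing $g$ and $\lambda$
arbitrarily little.
\begin{itemize}
\item[(i)] The eigenvalues of modulus $\lambda^\pi$ are one simple real
eigenvalue or one simple conjugate pair. We call them central, and write
$E^s=E^{ss}\oplus E^c$ accordingly.
\item[(ii)] $W^u(p)$ meets $W^s_{loc}(q)\setminus W^{ss}_{loc}(q)$
transversely. If the central eigenvalue is positive, it does so on both
sides of $W^{ss}_{loc}(q)$.
\end{itemize}
All of this is general position, except the last sentence. So suppose
that the central eigenvalue is positive, and take a transverse
homoclinic point $x\in W^s_{loc}(q)$ of $q$. After a perturbation near
$x$, we have $x\notin W^{ss}_{loc}(q)$, and the line in $T_xW^s(q)$
whose backward iterates tend to $E^c$ is not in the hyperplane whose
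forward iterates tend to $E^{ss}$. Then $E^{ss}\oplus E^c\oplus E^u$
extends to a dominated splitting over the hyperbolic set
$\Orb(q)\cup\Orb(x)$, and over the invariant sets near it.

The points $x_j=g^{j\pi}(x)$ approach $q$ tangentially to a half-line of
$E^c$. Fix a large $j$, and a short arc in $W^s_{loc}(q)$, almost
tangent to $E^c$, running from $x_{j-1}$ through $x_j$ to $x_{j+1}$. By
shadowing, there are periodic points $q'\sim q$ arbitrarily near $x_j$
whose orbits follow that of $x$ and spend almost all their time near
$\Orb(q)$. They satisfy (i), with central exponent near $\log\lambda$.
Stable manifolds vary continuously, so a $C^1$-close arc through $q'$
lies in $W^s_{loc}(q')$ and ends at two transverse intersections with
$W^u(q)$. By the $\lambda$-lemma we may use $W^u(p)$ instead of
$W^u(q)$. By domination, the forward iterates of this arc remain almost
tangent to $E^c$ while they shrink. Their ends are therefore on opposite
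sides of the strong stable manifold, and $q'$ satisfies (ii). We replace
$q$ by $q'$.

\smallskip\noindent\emph{Step 2: keeping the other periodic points.}
By openness we may assume $g\in\cR$. Put $q_i=g^i(q)$. Choose $A_i$ very
close to $D_{q_i}g$, with product $A$, so that the central eigenvalues
keep their modulus and have arguments commensurable with a full turn.
Then $A^k=\lambda^n\,{\rm Id}$ on $E^c$ for some $n=k\pi$.

By Lemma~\ref{index}, the $P_n-\pi$ fixed points of $g^n$ in
$H_g\setminus\Orb(q)$ are related to $p$. Their orbits, $\Orb(p)$, and
finitely many transverse heteroclinic orbits realizing these relations
form a compact set disjoint from $\Orb(q)$. We shall not perturb near
this set, so these $P_n-\pi$ points stay in the class.

By Proposition~\ref{franks} we may now assume that $g=A_i$ on a small
box around $q_i$, and that (ii) still holds. Choose Euclidean norms
making $E^{ss},E^c,E^u$ orthogonal, for which $A_i$ multiplies lengths
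by less than $\lambda$ on $E^{ss}$, by exactly $\lambda$ on $E^c$, and
by more than $1$ on $E^u$. We take the boxes to be products of balls of
radius $R$ in $E^s$ and $E^u$.

In the box at $q$, the manifold $W^u(p)$ crosses $E^s$ at two points
$v_1,v_2$ whose central components $v_1^c,v_2^c$ lie on different open
half-lines. Indeed, this is (ii) if the central eigenvalue is positive,
and otherwise we take $v_2=Av_1$. Also, a compact disc
$\Delta\subset W^s(p)$ crosses $E^u$ inside the box. Fix $\alpha>0$ such
that $\Delta$ has a transverse intersection with every graph over the
$R$-ball of $E^u$ whose height and slope are at most $\alpha$. Replacing
$v_1,v_2$ by iterates, we find small compact discs
$D_1,D_2\subset W^u(p)$ through them which are graphs over balls of
$E^u$, of slope at most $\alpha$.

\smallskip\noindent\emph{Step 3: the bifurcation.}
Take $r<\min\{\alpha,R\}$ so small that the $r$-balls about the $q_i$
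miss the backward iterates of $D_1,D_2$ and the forward iterates of
$\Delta$. Let $\beta:[0,\infty)\to[1,1/\lambda]$ be smooth, equal to
$1/\lambda$ near $0$ and to $1$ on $[r,\infty)$. Since $\int_0^r dt/t$
diverges, we can make $\sup|t\beta'(t)|$ as small as we wish. Define
$$g'(\xi)=\beta(|\xi|)A_i\xi$$
in the boxes, and $g'=g$ elsewhere. Then $Dg'$ is as close to
$\beta A_i$ as we wish. So the $C^1$ distance from $g'$ to $g$ is
$O(1-\lambda)$, and $g'\in\cU$. Moreover $Dg'$ preserves the cone of
slope $\alpha$ about $E^u$, and expands the $E^u$-components of its
vectors.

The map $g'$ never increases the length of the $E^s$-coordinate, and
multiplies it by at most $\lambda$ when it exceeds $r$. Thus the
iterates of $D_1$, cut down to the boxes at each step, become graphs
over the whole $R$-ball with height and slope at most $\alpha$. Those at
$q$ cross $\Delta$. Pulling the crossings back to $D_1$ gives transverse
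homoclinic points of $p$ converging to $v_1$. Hence $v_1\in H_{g'}$.

Along the forward orbit of $v_1$, the $E^{ss}$-component tends to $0$.
The length of the central component is multiplied by $\beta\lambda\le1$
at each step, so it has a limit $t_1$. We have $t_1>0$, because
$\beta\lambda=1$ near $\Orb(q)$. Therefore $g'^{\,jn}(v_1)$ converges to
$t_1v_1^c/|v_1^c|$, which is a fixed point of $g'^{\,n}$ in $H_{g'}$.
The point $v_2$ gives a different one. So each of the $\pi$ boxes
contains two such points, and $P_n\ge(P_n-\pi)+2\pi$, which is absurd.
\end{proof}

\begin{Proposition}\label{rates}
For each $f\in\cU$ there are a continuous invariant splitting
$T_{H_f}M=E\oplus F$, continuous norms $|\cdot|$ on $E$ and $F$,
continuous functions $a,b$ on $H_f$, and $\e>0$ such that:
\begin{itemize}
\item[$(P1)$] $|Df(v)|\le e^{a(x)}|v|$ on $E(x)$,
$|Df(v)|\ge e^{b(x)}|v|$ on $F(x)$, and $b-a>4\e$;
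\item[$(P2)$] $a<-5\e$ and $b>5\e$ in the mean over each periodic orbit
related to $p$, and at each point of $\Orb(p)$.
\end{itemize}
\end{Proposition}

\begin{proof}
The orbits related to $p$ satisfy the hypothesis of
Proposition~\ref{star}. If they did not, we could join $Df$ to a nearby
non-hyperbolic family by a segment, stop just before hyperbolicity is
first lost, and use Proposition~\ref{franks} to contradict
Proposition~\ref{noweak}. So $E^s\oplus E^u$ is dominated on these
orbits, and extends to a dominated splitting $E\oplus F$ on $H_f$. Put
$$a_m(x)=\tfrac1m\log\|Df^m|_{E(x)}\|,\qquad
b_m(x)=-\tfrac1m\log\|Df^{-m}|_{F(f^mx)}\|.$$
Average the logarithms of the two product estimates over $\Orb(q)$. For
small $\e$ we get $a_m<-6\e$ and $b_m>6\e$ in the mean when $\pi(q)$ is
large, and also $b_m-a_m>6\e$ everywhere. These inequalities pass to
multiples of $m$. Only finitely many orbits remain, since each $P_n$ is
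finite. With a large multiple of $m$ and a smaller $\e$, the
inequalities hold pointwise on these orbits and on $\Orb(p)$.

Set $a=a_m+\e$ and $b=b_m-\e$. For $v\in E(x)$ and $w\in F(x)$ define
$$|v|=\sum_{n\ge0}e^{-\sum_{i=0}^{n-1}a(f^ix)}\|Df^nv\|,\qquad
|w|=\sum_{n\ge0}e^{\sum_{i=1}^{n}b(f^{-i}x)}\|Df^{-n}w\|.$$
Averaging over the $m$ ways of cutting an orbit into blocks of length
$m$ shows that, for unit vectors, the terms are uniformly $O(e^{-n\e})$.
These norms are therefore continuous, and they satisfy $(P1)$.
\end{proof}

A continuous function with negative integral for every ergodic measure
of a compact system has uniformly negative long Birkhoff averages. So,
over a compact invariant subset of $H_f$, the bundle $E$ is uniformly
contracted if $\int a\,d\mu<0$ for all ergodic $\mu$ on that subset, and
$F$ is uniformly expanded if $\int b\,d\mu>0$ for all of them.

\section{The class of a generic diffeomorphism}

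This section is devoted to the following case of Theorem~\ref{main}.

\begin{Proposition}\label{genhyp}
If $f\in\cR$, then $H_f$ is hyperbolic.
\end{Proposition}

Fix $f\in\cR$ and write $H=H_f$. Extend $a,b$ continuously to $M$.
Extend $E,F$ and their norms continuously to a compact neighborhood of
$H$ on which $b-a>4\e$, and give $E\oplus F$ the maximum norm. Put
$$\varphi=b-2\e,\qquad C=\max|\varphi|.$$

\begin{Lemma}\label{shadow}
For each small $\rho>0$ there are $\theta>0$ and open neighborhoods $U$
of $H$ and $\cV_0$ of $f$ with the following property. Let $g\in\cV_0$,
and let $x_i\in U$ and $s_i\le2$, $i\in\mathbb Z$, satisfy
$$a(x_i)+\e/2\le s_{i+1}-s_i\le b(x_i)-\e/2.$$
Suppose that $x_i=g(x_{i-1})$, except at times where $s_i=0$ and
$d(x_i,g(x_{i-1}))<\theta$. Then $g$ has exactly one orbit of the form
$(\exp_{x_i}v_i)$ with $|v_i|\le\rho e^{s_i}$ for all $i$.
\end{Lemma}

\begin{proof}
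For $|v|\le e^2\rho$ write
$$\exp_{x_{i+1}}^{-1}\circ g\circ\exp_{x_i}(v)=A_iv^E+B_iv^F+R_i(v),$$
where $A_i,B_i$ are the diagonal blocks of the derivative at $0$. Let
$\eta>0$. If $\rho$, and then $\theta,U,\cV_0$, are small enough, $(P1)$
and uniform continuity give
\begin{gather*}
|A_i|\le e^{a(x_i)+\e/4},\qquad |B_i^{-1}|\le e^{-b(x_i)+\e/4},\\
{\rm Lip}(R_i)\le\eta,\qquad |R_i(0)|\le\eta\rho e^{s_{i+1}}.
\end{gather*}
The orbits sought are the fixed points of the map $(v_i)\mapsto(w_i)$
given by
$$w_{i+1}^E=A_iv_i^E+R_i^E(v_i),\qquad
w_i^F=B_i^{-1}\bigl(v_{i+1}^F-R_i^F(v_i)\bigr).$$
For the norm $\sup_i e^{-s_i}|v_i|$, this map has Lipschitz constant at
most $e^{-\e/4}+O(\eta)$ and moves $0$ by $O(\eta\rho)$. For small
$\eta$ it is a contraction of the closed $\rho$-ball.
\end{proof}

Fix $\rho$ so small that every $v\in T_xM$ with $|v|\le e^2\rho$
satisfies $\|v\|\le1$ and $|b(\exp_xv)-b(x)|<\e$. Fix $\theta,U,\cV_0$
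accordingly. Fix also $\delta_0>0$ such that $b$ varies by less than
$\e$ over distances less than $\delta_0$.

A \emph{string} of $g$ is a finite or half-infinite orbit segment
$(x_i)$ in $U$ that admits \emph{heights} $s_i\le2$, equal to $0$ at each
finite end, whose \emph{increments} satisfy
$$a(x_i)+\e<s_{i+1}-s_i<b(x_i)-\e.$$
Any increment differing from $\varphi(x_i)$ by less than $\e$ is
allowed. A \emph{cycle} is a cyclic list of finite strings, each ending
within $\theta$ of the start of the next. It is \emph{based at} $y$ if
the start of the first string and the end of the last are within
$\theta$ of $y$, and both half orbits of $y$ are strings. When joining
strings we omit the last point of each.

\begin{Lemma}\label{strings}
Let $g\in\cV_0$ be a $\delta_0$-copy of $f$, and let $y\in H_g$.
\begin{enumerate}
\item Suppose that the backward orbit of $y$ and the forward orbit of
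$x$ are strings, $d(x,y)<\theta$, and $\omega(x)\subset H_g$. Then some
$w\in H_g$ is backward asymptotic to $y$ and satisfies
$d(g^iw,g^ix)\le e^{-\e i/2}$ for $i\ge0$.
\item The mean of $\varphi$ over any cycle based at $y$ is greater
than $\e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Join the two strings at time $0$, subtract $\e|i|/2$ from the
heights, and apply Lemma~\ref{shadow}. The resulting orbit is in $H_g$
by Proposition~\ref{generic}(2).

(2) Join the backward orbit of $y$, then $2j$ copies of the cycle, then
the forward orbit of $y$. Lower the heights of the two infinite pieces
as in (1). The shadowing orbit is again in $H_g$. Put time $0$ after the
$j$th copy and let $j\to\infty$ along a subsequence. We get an orbit in
$H_g$ that shadows the endlessly repeated cycle, and it is periodic by
uniqueness. The corresponding periodic orbit of $f$ has mean $b>5\e$, by
Lemma~\ref{index} and $(P2)$. The conjugacy and the shadowing each change
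this mean by less than $\e$. So the cycle has mean $b>3\e$.
\end{proof}

The next lemma is the only use of the connecting lemma in this section.
We apply it once in each direction of time. What matters is that $T$ is
independent of $n$.

\begin{Lemma}\label{exit}
Let $V$ be an open set that contains no entire periodic orbit of $f|_H$.
Let $x_n\to x$ in $H$, where $\omega(x)\subset V$ and the forward orbit
of each $x_n$ is outside $V$ infinitely often. Let $O$ and $\cV$ be
neighborhoods of $\Orb(p)$ and $f$. Then there is $T$ such that, along a
subsequence, there are $g_n\in\cV$ and $m_n\to\infty$ with the following
properties.
\begin{enumerate}
\item The $g_n$ equal $f$ on a common neighborhood of
$X=\Orb(p)\cup\overline{\Orb^+(x)}$. If $x\in W^u(p)$, we may include
the backward orbit of $x$ in $X$.
\item The forward $g_n$-orbit of $x_n$ stays in $U$ and converges to
$\Orb(p)$. It is in $O$ from time $m_n$ on, and outside $V$ at no more
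than $T$ of the times $0,\dots,m_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take an open set $V'\supset\omega(x)$ with
$\overline{V'}\cup f(\overline{V'})\subset V$, and $k$ with
$f^i(x)\in V'$ for $i\ge k$. Let $t_n$ be the first time $\ge k$ at
which the orbit of $x_n$ is outside $V'$. Then $t_n\to\infty$, and we may
assume $f^{t_n}(x_n)\to z\in H\setminus V'$. The closure of the backward
orbit of $z$ lies in $V$, so $z$ is neither periodic nor in $W^u(p)$.
This backward orbit also misses $\overline{\Orb^+(f^kx)}$, which is a
forward invariant subset of $V'$. Hence, for some large $j$, we can
place a tube at $f^{-j}(z)$ with closure in $(V\cap U)\setminus X$.

The set $B$ of Proposition~\ref{connect} contains a point of
$W^s(p)\cap H$. Let $x'$ be its $l$th iterate, with $l$ so large that
the forward orbit of $x'$ lies in $O$ and misses the tube. For large $n$
the set $B$ also contains $f^{t_n-j}(x_n)$. We obtain $g_n$ with
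$g_n^{m_n}(x_n)=x'$. This orbit segment lies in $U$, has no repeated
point, and has at most $T=k+l+1$ points outside $V$. Finally
$m_n\to\infty$, since $g_n^i(x_n)\to f^i(x)\ne x'$ for each $i$.
\end{proof}

By time reversal, Proposition~\ref{genhyp} will follow once $F$ is shown
to be uniformly expanded. \emph{Suppose, for the rest of this section,
that it is not.} Then $H$ carries an ergodic measure $\mu$ with
$\int\varphi\,d\mu<0$. Let $Z$ be its support. Define $S_j(x)$ for
$j\in\mathbb Z$ by $S_0=0$ and $S_{j+1}(x)-S_j(x)=\varphi(f^jx)$, and put
$$Y_L=\{x\in H:S_j(x)\le1\text{ for }|j|\le L\},\qquad
Y=\bigcap_{L\ge1}Y_L.$$
Both half orbits of a point of $Y$ are strings, with heights $S_j$. By
compactness we can fix $L$ so that each point of $Y_L$ is within
$\theta/3$ of a point of $Y$, and each point of $Y_L\cap Z$ is within
$\theta/3$ of a point of $Y\cap Z$. Let
$$K=\{x\in H:S_{-j}(x)\ge1\text{ for some }1\le j\le L\}.$$
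This set is compact, and it misses $\Orb(p)$, where $\varphi>0$.

\begin{Lemma}\label{select}
The set $K$ contains an entire orbit.
\end{Lemma}

\begin{proof}
Otherwise there is $T$ such that no $T$ consecutive points of an orbit
lie in $K$. The definitions give the following rule: if $f^t(x)\in
H\setminus K$ and $u\ge t$ maximizes $S_i(x)$ over $t\le i\le u+L$, then
$f^u(x)\in Y_L$.

Call $x\in Z$ typical if $S_i(x)\to\mp\infty$ as $i\to\pm\infty$. By
Birkhoff's theorem such points are dense in $Z$. For one of them, choose
$t$ with $f^t(x)\notin K$ and maximize $S_i(x)$ over all $i\ge t$. The
rule shows that $Y_L\cap Z$, and hence $Y\cap Z$, is not empty.

Now let $y\in Y\cap Z$, and take a typical point $x$ near $y$. Let $n$
be the first positive integer with $S_{-n}(x)>2$. Then $n\to\infty$ as
$x\to y$. Choose $t\in[n,n+T)$ with $f^{-t}(x)\notin K$, and
$m\in[0,t]$ maximizing $S_{-m}(x)$. Then
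$$n\le m<n+T,\qquad 0<S_{-m}(x)\le2+CT.$$
For $n\ge L$, the rule puts $f^{-m}(x)$ in $Y_L\cap Z$, so within
$\theta/3$ of some $y'\in Y\cap Z$. Give the segment from $f^{-m}(x)$ to
$x$ the heights
$$s_{-k}=S_{-k}(x)-\tfrac km\,S_{-m}(x),\qquad 0\le k\le m.$$
They are at most $2$ for $k<n$, and at most $(2+CT)T/n$ for $k\ge n$.
Their increments differ from $\varphi$ by at most $(2+CT)/n$. So, for
$x$ close enough to $y$, this segment is a string. It has negative
$\varphi$-sum, starts within $\theta/3$ of $y'$, and ends within
$\theta/3$ of $y$.

Repeat the construction with $y'$ in place of $y$, and so on. Two of the
points $y,y',y'',\dots$ are within $\theta/3$ of each other. The strings
between them form a cycle based at a point of $Y$, with negative mean.
This contradicts Lemma~\ref{strings}(2) for $g=f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{genhyp}]
Let $V_t$ and $O_t$ be the open $t$-neighborhoods of $K$ and $\Orb(p)$,
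and put $\tau=\pi(p)$. Choose a small $\delta<\min\{\delta_0,\theta/6\}$,
and then a small open neighborhood $\cV\subset\cV_0$ of $f$, so that the
following hold for all $g\in\cV$.
\begin{itemize}
\item The $\delta$-copies of $f$ are dense in $\cV$, and $U$ contains
the $4\delta$-neighborhood of $H$.
\item On $O_{3\delta}$ we have $a<-5\e$ and $b>5\e$. Forward $f$-orbits
contained in $\overline{O_{3\delta}}$ converge uniformly to $\Orb(p)$.
\item We have $d(p_g,p)<\delta$ and $\Orb(p_g)\subset O_\delta$. Among
any $\tau$ consecutive points of a $g$-orbit lying in $O_{3\delta}$, one
is within $3\delta$ of $p$.
\item For each $x\in V_{4\delta}$ there is $j\le L$ with
$\sum_{i=1}^j\varphi(g^{-i}x)\le-1/2$.
\end{itemize}
Use the last property to cut an orbit segment into blocks, working
backwards from its end. We see that for each $T$ there is $D(T)>0$ such
that
\begin{equation}\label{descent}
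\sum_{i=0}^{n-1}\varphi(g^ix)\le D(T)-\frac n{2L}
\end{equation}
whenever $g\in\cV$ and at most $T$ of the points $x,\dots,g^n(x)$ are
outside $V_{4\delta}$. In particular, by Lemma~\ref{index} and $(P2)$,
no periodic orbit of $f|_H$ lies in $V_{4\delta}$.

\smallskip\noindent\emph{Step 1: an orbit that enters $K$ from near $Y$.}
Homoclinic orbits of $p$ start outside $K$ and accumulate on the orbit
given by Lemma~\ref{select}. So there are points of $H\setminus K$
followed by arbitrarily many iterates in $K$. A limit $y$ of such points
satisfies $S_{-j}(y)\le1$ for $0\le j\le L$, and $f^i(y)\in K$ for
$i\ge1$. Thus for each $i\ge1$ there is $1\le j\le L$ with
$S_i(y)\le S_{i-j}(y)-1$. By induction, $S_i(y)\le0$ for $i\ge0$ and
$S_i(y)\to-\infty$. In particular $y\in Y_L$. Fix $y^*\in Y$ within
$\theta/3$ of $y$.

\smallskip\noindent\emph{Step 2: a connection to $p$, carried back to
$f$.}
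Apply Lemma~\ref{exit} to transverse homoclinic points $x_n\to y$, with
$V=V_\delta$ and $O=O_\delta$. We get $T$, $g_n$ and $m_n$. The stable
manifold of $p$ depends continuously on the map. So we can move $g_n$
and $x_n$ slightly to make $g_n$ a $\delta$-copy of $f$, with conjugacy
$h_n$, while keeping item~2 of the lemma (for $p_{g_n}$) and the
convergence $g_n^i(x_n)\to f^i(y)$ for each $i\ge0$.

For large $n$ the forward $g_n$-orbit of $x_n$ is a string, with
increments $\varphi$ before time $m_n$ and $0$ afterwards. To check the
heights, fix $i_0$ with $S_{i_0}(y)<-D(T)$. Up to time $i_0$ they
converge to $S_i(y)\le0$, and after it they are negative by
\eqref{descent}. The backward $g_n$-orbit of $h_n(y^*)$ is also a string,
with heights $S_j(y^*)$, because $\delta<\delta_0$. Moreover
$d(x_n,h_n(y^*))<\theta$.

Let $w_n\in H_{g_n}$ be given by Lemma~\ref{strings}(1), and put
$$z_n=f^{m_n}(h_n^{-1}w_n)\in H.$$
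There is $i_1$, independent of $n$, such that
$d(f^{i-m_n}z_n,\,g_n^ix_n)<2\delta$ for $i\ge i_1$. So the forward
$f$-orbit of $z_n$ lies in $O_{3\delta}$, and at most $T$ of its first
$m_n-i_1$ backward iterates are outside $V_{3\delta}$. Along a
subsequence, $z_n$ converges to a point $z$ with
$$z\in H\cap W^s(p),\qquad \alpha(z)\subset V_{4\delta}.$$
The point $h_n^{-1}(w_n)$ is backward asymptotic to $y^*$, and the
backward means of $\varphi$ at $y^*$ have lower limit at least $0$. The
same is then true at $z_n$. By \eqref{descent}, the backward orbit of
$z_n$ is outside $V_{4\delta}$ infinitely often. These conclusions
concern $f$ alone, and we discard the $g_n$.

\smallskip\noindent\emph{Step 3: a connection from $p$.}
Apply Lemma~\ref{exit} to $f^{-1}$ and $z_n\to z$, with $V=V_{4\delta}$
and $O=O_\delta$. The set $X$ now includes the whole orbit of $z$. For
large $n$ the forward $f$-orbit of $z_n$ lies in any given neighborhood
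of $X$, so the perturbation leaves it unchanged. We obtain a constant
$T'$ and, for arbitrarily large $m$, a map $g\in\cV$ with an orbit
$(x_i)_{i\in\mathbb Z}$ in $U$ such that:
\begin{itemize}
\item $x_i\in O_{3\delta}$ for $i\le0$ and for $i\ge m$;
\item at most $T'$ of the points $x_0,\dots,x_m$ are outside
$V_{4\delta}$.
\end{itemize}

\smallskip\noindent\emph{Step 4: a cycle with small mean.}
Choose $k$ with $0\le k-D(T')/\e\le\tau$ and $d(x_{-k},p)<3\delta$.
Starting from $s_{-k}=0$, use the increments $-\e$ up to time $0$, and
the increments $\varphi(x_i)$ from there to time $m$. By
\eqref{descent}, all these heights are at most $0$. From time $m$ on,
use the increments $\min\{\varphi(x_i),-s_i\}$. Since $\varphi>3\e$ on
$O_{3\delta}$, the height returns to $0$ and stays there. Stop at the
first $l\ge m$ with $s_l=0$ and $d(x_l,p)<3\delta$.

This makes $x_{-k},\dots,x_l$ a string, and by itself a cycle based at
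$p_g$, whose half orbits are strings with heights $0$. The increments
add up to $0$, and they differ from $\varphi(x_i)$ at no more than
$k+\tau$ times. Hence
$$\sum_{i=-k}^{l-1}\varphi(x_i)\le(k+\tau)(C+\e).$$
The right side is bounded independently of $m$. For large $m$ the mean
of $\varphi$ is therefore less than $\e$. A cycle with this property
persists under small changes of $g$, so we may take $g$ to be a
$\delta$-copy of $f$. This contradicts Lemma~\ref{strings}(2).
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $f\in\cU$ be arbitrary, and pick $g\in\cR$. The set $H_g$ is a
hyperbolic chain recurrence class, hence a basic set. Any two of its
periodic orbits are therefore joined inside it by heteroclinic orbits in
both directions. Also, the measures $\mu_q$ carried by its periodic
orbits are dense among its invariant probability measures \cite{Sig}.
Both properties pass to $H_f$ by conjugacy.

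Take $a,b,\e$ from Proposition~\ref{rates} for $f$. On the invariant
probability measures of $H_f$, consider the continuous function
$$\Phi(\mu)=\max\Bigl\{\int a\,d\mu,\ -\int b\,d\mu\Bigr\}.$$
Suppose that $q\in H_f$ is periodic and $\Phi(\mu_q)<0$. The orbits of
$p$ and $q$, with one heteroclinic orbit in each direction, form a
compact invariant subset of $H_f$ whose only ergodic measures are
$\mu_p$ and $\mu_q$. By the remark after Proposition~\ref{rates}, this
set is hyperbolic. Hence $q\sim p$, and $(P2)$ gives $\Phi(\mu_q)<-5\e$.

By density, $\Phi$ takes no value in $(-5\e,0)$. Its domain is convex,
hence connected, and $\Phi(\mu_p)<-5\e$. So $\Phi\le-5\e$ everywhere. By
the same remark, $H_f$ is hyperbolic. \qed

\begin{thebibliography}{99}

\bibitem{BC} C. Bonatti and S. Crovisier, R\'ecurrence et
g\'en\'ericit\'e, \emph{Invent. Math.} 158 (2004), 33--104.

\bibitem{BGY} C. Bonatti, S. Gan and D. Yang, On the hyperbolicity of
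homoclinic classes, \emph{Discrete Contin. Dyn. Syst.} 25 (2009),
1143--1162.

\bibitem{Cro} S. Crovisier, Periodic orbits and chain-transitive sets of
$C^1$-diffeomorphisms, \emph{Publ. Math. IH\'ES} 104 (2006), 87--141.

\bibitem{CSY} S. Crovisier, M. Sambarino and D. Yang, Partial
hyperbolicity and homoclinic tangencies, \emph{J. Eur. Math. Soc.} 17
(2015), 1--49.

\bibitem{Fr} J. Franks, Necessary conditions for stability of
diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 158 (1971), 301--308.

\bibitem{Gan} S. Gan, A generalized shadowing lemma, \emph{Discrete
Contin. Dyn. Syst.} 8 (2002), 627--632.

\bibitem{GW} S. Gan and L. Wen, Heteroclinic cycles and homoclinic
closures for generic diffeomorphisms, \emph{J. Dynam. Differential
Equations} 15 (2003), 451--471.

\bibitem{Gou} N. Gourmelon, A Franks' lemma that preserves invariant
manifolds, \emph{Ergodic Theory Dynam. Systems} 36 (2016);
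arXiv:0912.1121.

\bibitem{Hay} S. Hayashi, Connecting invariant manifolds and the
solution of the $C^1$ stability and $\Omega$-stability conjectures for
flows, \emph{Ann. of Math.} 145 (1997), 81--137.

\bibitem{Liao} S. T. Liao, On the stability conjecture, \emph{Chinese
Ann. Math.} 1 (1980), 9--30.

\bibitem{Man} R. Ma\~n\'e, An ergodic closing lemma, \emph{Ann. of
Math.} 116 (1982), 503--540.

\bibitem{Man2} R. Ma\~n\'e, A proof of the $C^1$ stability conjecture,
\emph{Publ. Math. IH\'ES} 66 (1988), 161--210.

\bibitem{Sig} K. Sigmund, Generic properties of invariant measures for
Axiom A diffeomorphisms, \emph{Invent. Math.} 11 (1970), 99--109.

\bibitem{Wang} X. Wang, Hyperbolicity versus weak periodic orbits inside
homoclinic classes, \emph{Ergodic Theory Dynam. Systems} 38 (2018);
arXiv:1504.03153. Announced in arXiv:1412.4656.

\bibitem{LW} L. Wen, The selecting lemma of Liao, \emph{Discrete Contin.
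Dyn. Syst.} 20 (2008), 159--175.

\bibitem{Wen} X. Wen, Structurally stable homoclinic classes,
arXiv:1410.4552.

\bibitem{WW} X. Wen and L. Wen, Codimension one structurally stable
chain classes, \emph{Trans. Amer. Math. Soc.} 368 (2016), 3849--3870.

\end{thebibliography}
\end{document}
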